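# THE NONLINEAR DIRICHLET PROBLEM ON RIEMANNIAN MANIFOLDS WITHOUT COMPARISON

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson solved the Dirichlet problem for a subequation $F$ on a manifold that carries a strictly $M$-subharmonic function, where $M$ is a monotonicity cone for $F$. We show that if $F$ depends on the hessian only through its eigenvalues, then existence requires strict $M$-subharmonicity only up to a term of rank one. For pure second-order equations, uniqueness then holds for all but countably many translates of $F$. Rank one cannot be replaced by rank two. Under either the old or the new hypothesis, Hölder boundary data give Hölder solutions.

We also determine when the hypothesis can be dropped from the existence theorem. For the class of all universal pure second-order equations this is possible exactly in dimensions $n\le3$. For the $k$th branch of the Monge–Ampère equation it is possible exactly when $k\in\{1,2,n-1,n\}$ in the real case, and $k\in\{1,n\}$ in the complex case. For the special Lagrangian potential equation it is always possible.

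**TABLE OF CONTENTS**

1. Introduction.
2. The Perron Function.
3. An Eigenvalue Inequality.
4. A Substitute for Translations.
5. Approximators Modulo Rank One.
6. The Dirichlet Problem – Main Results.
7. Universal Subequations.

Appendix A. Counterexamples.

## 1. Introduction

In [HL₁] Harvey and Lawson encode a degenerate elliptic equation on a riemannian manifold $X$ as a *subequation* $F\subset J^2(X)$, with dual $\widetilde F$. We use their terminology. Call a pair $(F,\Omega)$ **admissible** if:

(i) $F$ is locally affinely jet-equivalent to a constant coefficient subequation;

(ii) $\Omega\subset\subset X$ is a domain whose boundary is smooth, non-empty, and strictly $F$- and $\widetilde F$-convex;

(iii) each of $F_{\rm strict}(\overline\Omega)$ and $\widetilde F_{\rm strict}(\overline\Omega)$ contains a function bounded below.

Every riemannian $G$-subequation satisfies (i). Condition (iii) asks for one strict subsolution and one strict supersolution, and is a standing assumption in [HL₁, §§12–13]. A *solution* with boundary data $\varphi\in C(\partial\Omega)$ is a function $u\in C(\overline\Omega)$ that is $F$-harmonic on $\Omega$ and equals $\varphi$ on $\partial\Omega$. We say that *existence holds* if every $\varphi$ has a solution.

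The main theorem of [HL₁] (Theorems 13.1 and 13.1′; see also [HL₂, Theorem 8.1.2]) gives existence and uniqueness for admissible pairs under one further, global, hypothesis. There must be a convex cone $M$ with $F+M\subset F$ and a $C^2$ function $\psi$ with $J^2\psi\in\operatorname{Int}M$. For a general pure second-order equation this means a strictly convex function.

Without $\psi$, uniqueness can fail [HL₁, Appendix D], and existence is proved only for invariant equations on homogeneous spaces [HL₁, Theorem 12.5]. The later general results known to us, such as [HL₂], [HL₃] and [CHLP], also rely on monotonicity or symmetry. For concave operators a subsolution can take the place of $\psi$ (see [G]), but most branches of an equation are neither concave nor convex.

We use the riemannian splitting $J=(r,p,A)$ of 2-jets, and write $e\otimes e$ for the jet $(0,0,e\otimes e)$. Call $F$ **spectral** if
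$$(r,p,A)\in F_x\ \Longrightarrow\ (r,p,gAg^t)\in F_x\qquad\text{for all } g\in{\rm O}(T_xX).$$
Dependence on $x$, $r$ and $p$ is allowed. Our first result contains the theorem of Harvey and Lawson.

**THEOREM 6.1.** *Let $(F,\Omega)$ be admissible, let $M$ be a monotonicity cone for $F$, and let $\psi$ be $C^2$ near $\overline\Omega$. Assume one of the following.*

*(a) $J^2_x\psi\in\operatorname{Int}M$ for all $x\in\overline\Omega$.*

*(b) $F$ is spectral, and for each $x\in\overline\Omega$ there is a covector $e$ with $J^2_x\psi+e\otimes e\in\operatorname{Int}M$.*

*Then every $\varphi\in C(\partial\Omega)$ has a largest and a smallest solution. Both are Hölder continuous on $\overline\Omega$ if $\varphi$ is Hölder continuous. In case (a) they coincide.*

Thus for pure second-order spectral equations, one eigenvalue of $\operatorname{Hess}\psi$ may be arbitrary at every point.

Appendix A shows that (b) is sharp in three respects. Existence fails if $e\otimes e$ is replaced by a form of rank two. It fails if "spectral" is replaced by ${\rm U}_n$-invariance. Finally, (b) does not imply uniqueness. However, for pure second-order $F$, uniqueness fails for at most countably many of the admissible translates $F+tI$ (Theorem 6.3).

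### Removing the Global Hypothesis

The best possible existence theorem would say that admissibility alone suffices. We decide this for the basic universal equations. Let $\lambda_1\le\dots\le\lambda_n$ be the ordered eigenvalues of the hessian. Write $P_k=\{\lambda_k\ge0\}$ for the $k$th branch of the Monge–Ampère equation, and $P_k^{\mathbf C}$ for its analogue on almost complex hermitian manifolds of complex dimension $n$.

**THEOREM 7.1.** *Existence holds for all admissible pairs in dimension $n$ in which $F$ is a pure second-order riemannian ${\rm O}_n$-subequation if and only if $n\le3$.*

**THEOREM 7.2.** *Existence holds for all admissible pairs $(P_k,\Omega)$ in dimension $n$ if and only if $k\in\{1,2,n-1,n\}$. It holds for all admissible pairs $(P^{\mathbf C}_k,\Omega)$ if and only if $k\in\{1,n\}$.*

For the special Lagrangian potential equation $F_t=\{\operatorname{tr}\arctan A\ge t\}$, Theorem 14.10 of [HL₁] assumes a strictly convex function on $X$.

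**THEOREM 7.3.** *On any riemannian manifold, existence holds whenever $(F_t,\Omega)$ is admissible, and Hölder data have Hölder solutions. For a given $\Omega$, uniqueness holds for all boundary data at all but countably many of these phases $t$.*

We do not know whether exceptional phases actually occur in Theorem 7.3.

### The Method

Walsh [W] proved continuity of a Perron function by comparing it with its translates. We replace the translates by a supremal convolution with kernel $L\,d(x,y)^\alpha\exp(-\alpha\Lambda\psi(x))$, where $\alpha$ is small. The use of concave kernels in viscosity theory is due to Ishii and Lions [IL].

The closest recent work concerns interior estimates in $\mathbf R^n$. Caneti and Ferrari [CF] show that such kernels produce a gain in the two extreme eigenvalues, and parts (a) and (b) of our Lemma 3.1 are variants of their Lemma 3.1. Li and Wei [LW] apply a two-point argument to special Lagrangian potentials of small height in $\mathbf R^3$. Interior estimates are false in general for the equations treated here (see [CF], [FLW]). Global Hölder estimates on manifolds are known for particular equations, for example complex Monge–Ampère [KN].

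The new ingredient is Proposition 3.2. A nearly logarithmic kernel absorbs a positive term of rank one in any direction, for all the eigenvalues at once.

**Outline.** Section 2 collects what we need from [HL₁]. Section 3 is linear algebra. Sections 4 and 5 prove a general continuity theorem for the Perron function, which is applied in Sections 6 and 7. The negative results are in Appendix A.

## 2. The Perron Function

Throughout, $X$ is connected with distance $d$, and $(F,\Omega)$ is admissible. Jets carry the euclidean norm of the splitting, so $|I|=\sqrt n$. We write $A(\xi)$ for $A(\xi,\xi)$.

Recall that $F$ is closed, and is preserved by increasing $A$ (condition (P)) and by decreasing $r$ (condition (N)). The set $F^c$ consists of the jets whose closed fibre ball of radius $c$ lies in $F$. An upper semicontinuous function is $F$-subharmonic if every $C^2$ function touching it from above has its jet in $F$. It is *strictly* $F$-subharmonic if it is locally $F^c$-subharmonic for some $c>0$.

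Given $\varphi\in C(\partial\Omega)$, the Perron family consists of the upper semicontinuous functions on $\overline\Omega$ that are $F$-subharmonic on $\Omega$ and at most $\varphi$ on $\partial\Omega$. Let $U$ be its upper envelope. We use two results of Harvey and Lawson.

**Weak comparison** [HL₁, Theorem 10.1 and Lemma 8.4]. Let $N$ be a subequation satisfying (i), and let $u,v$ be upper semicontinuous on a compact set $K$. Suppose $u$ is strictly $N$-subharmonic and $v$ is $\widetilde N$-subharmonic on $\operatorname{Int}K$. If $u+v\le0$ on $\partial K$, then $u+v\le0$ on $K$.

**Properties of $U$** [HL₁, Theorem 12.2 and its proof]. The function $U$ is bounded and belongs to the Perron family. It is continuous at each point of $\partial\Omega$, where it equals $\varphi$. Moreover $-U_*$ is $\widetilde F$-subharmonic on $\Omega$, where $U_*$ is the lower semicontinuous regularization.

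Hence, *if $U$ is continuous, it is the largest solution.* Admissibility and spectrality pass from $F$ to $\widetilde F$, and so do monotonicity cones [HL₁, Corollary 3.5]. If the Perron function of $(\widetilde F,-\varphi)$ is continuous, its negative is the smallest solution.

**Lemma 2.1.** *If $\varphi$ is $\beta$-Hölder, $0<\beta\le1$, there is $L_0$ such that*
$$|U(x)-\varphi(z)|\le L_0\,d(x,z)^{\beta/2}\qquad(x\in\overline\Omega,\ z\in\partial\Omega).$$

**Proof.** We quantify the barrier argument of [HL₁, §12]. Fix $\lambda>\max\varphi$, and let $F_\lambda$ be the reduced subequation obtained by setting $r=\lambda$. By [HL₁, Proposition 11.6 and Corollary 11.8], some defining function $\rho$ has its reduced jets along $\partial\Omega$ in the asymptotic interior of $F_\lambda$. That set is open, and each of its compact subsets is carried into $\operatorname{Int}F_\lambda$ by all large dilations. By (N), there are therefore $r_0\in(0,1]$, $\kappa>0$ and $C_0$, independent of $z$, such that
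$$b=\varphi(z)-\sigma+C\big(\rho-\kappa\,d(\cdot,z)^2\big)$$
is strictly $F$-subharmonic on $\Omega\cap B(z,r_0)$ whenever $C\ge C_0$ and $0<\sigma\le1$.

Take $\psi_0\in F_{\rm strict}(\overline\Omega)$ from (iii), lowered so that $\psi_0\le\varphi$ on $\partial\Omega$. Put $C=C_1\sigma^{1-2/\beta}$. If $C_1$ is large, independently of $z$ and $\sigma$, then $b\le\varphi$ on $\partial\Omega\cap B(z,r_0)$, and $b<\psi_0$ at the points of $\overline\Omega$ with $r_0/2\le d(\cdot,z)<r_0$. So $\max\{b,\psi_0\}$, extended by $\psi_0$, is a strictly $F$-subharmonic member of the Perron family. For $d(x,z)<r_0$ this gives
$$U(x)\ge\varphi(z)-\sigma-C_2\,\sigma^{1-2/\beta}d(x,z).$$
Choosing $\sigma=d(x,z)^{\beta/2}$ gives the lower bound.

The same construction for $(\widetilde F,-\varphi)$ gives a strictly $\widetilde F$-subharmonic function $\bar u$ with $U+\bar u\le0$ on $\partial\Omega$. Weak comparison gives $U\le-\bar u$, and hence the upper bound. For $d(x,z)\ge r_0$, use the boundedness of $U$. ∎

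For nearby points $x,y$ we identify $T_xX$ with $T_yX$ by parallel transport along the minimizing geodesic.

**Lemma 2.2.** *For $x,y\in\overline\Omega$ with $d=d(x,y)$ small, there is an affine bijection $\Psi:J^2_x\to J^2_y$ with $\Psi(F_x)=F_y$, of the form*
$$\Psi(r,p,A)=\big(r,\ gp,\ kAk^t+\ell(p)\big)+J_0,$$
*where $\ell$ is linear and $|g-I|+|k-I|+|\ell|+|J_0|\le Cd$. The constant $C$ is independent of $x$ and $y$.*

**Proof.** Cover $\overline\Omega$ by finitely many open sets, each relatively compact in a chart where (i) holds. In such a chart there are affine maps $\Theta_x$, smooth in $x$, that carry $F_x$ onto a fixed model. They have the displayed form [HL₁, Proposition 6.3 and (6.8)], and maps of this form constitute a group. The map $\Psi=\Theta_y^{-1}\Theta_x$ is smooth in $(x,y)$ and is the identity when $x=y$. ∎

## 3. An Eigenvalue Inequality

Fix a unit vector $v\in\mathbf R^n$ and set
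$$Z_\theta(\zeta)=|\zeta|^2-(2-\theta)\langle v,\zeta\rangle^2 .$$
The form $Z_0$ is the hessian of $\log|x|$ at $v$, and it has trace zero on every 2-plane containing $v$. In this section $0<\theta\le\frac14$ and $\mu>0$, and $A,B$ are quadratic forms with
$$A(\xi)-B(\eta)\le\mu\,Z_\theta(\xi-\eta)\qquad\text{for all }\xi,\eta\in\mathbf R^n.\tag{3.1}$$

**Lemma 3.1.**

*(a) $A\le B$, $\ \lambda_1(A)\le-(1-\theta)\mu$, and $\lambda_n(B)\ge(1-\theta)\mu$.*

*(b) Suppose $0<t\le\mu/16$ and $\lambda_j(A)\ge\lambda_j(B)-t$. Then $|\lambda_j(B)|\le2\sqrt{t\mu}\le\mu/2$, and $1<j<n$.*

*(c) Let $V,W$ be non-zero subspaces with $\dim V+\dim W\ge n$. Suppose $A\ge(c+\epsilon)I$ on $V$ and $B\le cI$ on $W$, where $\epsilon>0$. Then*
$$\epsilon\mu\le2\theta\,c(c+\epsilon).$$

**Proof.** For (a), take $(\xi,\eta)$ equal to $(\xi,\xi)$, $(v,0)$ and $(0,v)$.

For (b), put $c=\lambda_j(B)$. Counting dimensions gives a unit vector $\xi$ with $A(\xi)\ge c-t$ and $B(\xi)\le c$. With $\eta=(1-h)\xi$, inequality (3.1) gives $c(2h-h^2)\le t+\mu h^2$. Choose $h$ with the sign of $c$ and $|h|=\sqrt{t/\mu}\le1$. Then $|c||h|\le2t$, which is the stated bound. Since $\lambda_j(B)\le\mu/2$ and $\lambda_j(A)\ge-9\mu/16$, part (a) excludes $j=n$ and $j=1$.

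For (c), note that $V\cap W=0$ because $A\le B$. Hence $\mathbf R^n=V\oplus W$, and there are unit vectors $\xi\in V$, $\eta\in W$ whose span $\Pi$ contains $v$. Define a quadratic form on the 2-plane $\Pi$ by
$$S(a\xi-b\eta)=(c+\epsilon)a^2-cb^2 .$$
By (3.1), $S\le\mu Z_\theta$ on $\Pi$. Put $m=1-\langle\xi,\eta\rangle^2>0$. Relative to the euclidean metric on $\Pi$,
$$\operatorname{tr}S=\frac{\epsilon}{m},\qquad\det S=-\frac{c(c+\epsilon)}{m}.$$
The eigenvalues of $Z_\theta|_\Pi$ are $1$ and $-(1-\theta)$. Therefore $\epsilon/m\le\theta\mu$, and the smaller eigenvalue of $S$ is at most $-(1-\theta)\mu$. As $\operatorname{tr}S>0$, the larger eigenvalue is at least $(1-\theta)\mu$. Thus $c(c+\epsilon)\ge(1-\theta)^2\mu^2m$, and
$$\epsilon\mu\le\theta\mu^2m\le\frac{\theta\,c(c+\epsilon)}{(1-\theta)^2}\le2\theta\,c(c+\epsilon).\qquad∎$$

**Proposition 3.2.** *If $|e|^2\le\mu/16$, then*
$$\lambda_j(A+e\otimes e)\le\lambda_j(B)+9\theta|e|^2\qquad\text{for all }j.$$

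**Proof.** Put $t=|e|^2$, $c=\lambda_j(B)$ and $\epsilon=\lambda_j(A+e\otimes e)-c$. We may assume $\epsilon>0$. Since $A\le B$, we have $\epsilon\le t$. Also $\lambda_j(A)\ge c-t$, so Lemma 3.1(b) gives $c^2\le4t\mu$, $|c|\le\mu/2$ and $j<n$.

There is a subspace of dimension $n-j+1$ on which $A+e\otimes e\ge(c+\epsilon)I$. Its intersection $V$ with $\ker e$ has dimension at least $n-j\ge1$, and $A\ge(c+\epsilon)I$ on $V$. There is also a subspace $W$ of dimension $j$ on which $B\le cI$. Lemma 3.1(c) gives $\epsilon\mu\le2\theta(4t\mu+t\mu/2)=9\theta t\mu$. ∎

The next lemma is needed only in dimension three.

**Lemma 3.3.** *Let $\theta\le\frac1{16}$, $0<t\le\mu/16$ and $c=\lambda_j(B)$. If $\lambda_j(A)\ge c-t$, then $\lambda_{j+1}(A)<c+t$ and $\lambda_{j-1}(B)>c-2t$.*

**Proof.** By Lemma 3.1(b), $1<j<n$ and $|c|+2t\le\frac52\sqrt{t\mu}$. If the first inequality fails, Lemma 3.1(c) applies at level $c$ with $\epsilon=t$. If the second fails, it applies at level $c-2t$ with $\epsilon=t$. In both cases $t\mu\le2\theta(|c|+2t)^2\le\frac{25}{32}t\mu$, which is false. ∎

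## 4. A Substitute for Translations

Let $\epsilon\ge0$, and let $\Phi\ge0$ be continuous on $\overline\Omega\times\overline\Omega$. Call $(x,y)$ a **bad pair** if
$$U(x)-U(y)>\epsilon+\Phi(x,y).$$
A **contact triple** $(x,y,\chi)$ is a bad pair together with a $C^2$ function $\chi$ near $y$ such that
$$U(x')\le\chi(y')+\Phi(x',y')+\epsilon\tag{4.1}$$
for $(x',y')$ near $(x,y)$, with equality at $(x,y)$.

**Lemma 4.1.** *Suppose all bad pairs lie in $\Omega\times\Omega$, and $J^2_y\chi\in F_y$ for every contact triple. Then there are no bad pairs.*

**Proof.** The function $W(y)=\max_x\{U(x)-\Phi(x,y)\}-\epsilon$ is continuous, and $W\le U$ on $\partial\Omega$. Let $\chi$ touch $\max\{U,W\}$ from above at $y\in\Omega$. If $W(y)\le U(y)$, then $\chi$ touches $U$ from above. Otherwise $(x,y,\chi)$ is a contact triple, where $x$ realizes the maximum. In both cases $J_y^2\chi\in F_y$. So $\max\{U,W\}$ lies in the Perron family, and $W\le U$. ∎

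We use this lemma in two settings.

**(I)** Here $\varphi$ is continuous and $\epsilon>0$. By continuity of $U$ at the boundary, there is $r_1>0$ such that $|U(x)-U(y)|\le\epsilon$ whenever $d(x,\partial\Omega)\le2r_1$ and $d(x,y)\le r_1$. Put $K=\{x\in\overline\Omega:d(x,\partial\Omega)\ge2r_1\}$.

**(II)** Here $\varphi$ is $\beta$-Hölder, $\epsilon=0$ and $K=\overline\Omega$. The exponent $\alpha$ below is required to be at most $\beta/2$.

Given $\psi\in C(\overline\Omega)$, $0<\delta\le1$ and $\Lambda\ge1$, take $0<\alpha\le\frac18$ so small that
$$\alpha\Lambda^2\le\delta^2,\qquad\alpha\Lambda\sup|\psi|\le1,\qquad\alpha\Lambda\operatorname{osc}U\le\delta .\tag{4.2}$$
Define
$$\Phi(x,y)=L\,d(x,y)^\alpha\exp\big(-\alpha\Lambda\psi(x)\big).\tag{4.3}$$
The constant $L$ is always chosen last. Note that $\frac13Ld^\alpha\le\Phi\le3Ld^\alpha$. At a bad pair write
$$d=d(x,y)>0,\qquad a=\alpha\Phi(x,y),\qquad s=\Lambda a,\qquad\mu=a/d^2 .$$
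Since $\Phi(x,y)\le\operatorname{osc}U$, we have $d\to0$ uniformly as $L\to\infty$. So for large $L$ every bad pair satisfies
$$x\in K\cap\Omega,\qquad y\in\Omega,\qquad d\le a\le s\le\delta,\qquad\mu\ge1/d .\tag{4.4}$$
In setting (II) the first two assertions follow from Lemma 2.1.

If there are no bad pairs, then $|U(x)-U(y)|\le\epsilon+3L\,d(x,y)^\alpha$. Proving this in setting (I) for every $\epsilon>0$ shows that $U$ is continuous. Proving it in setting (II) shows that $U$ is Hölder.

A **lower support** for $\psi$ at $x$ is a $C^2$ function $\psi_x\le\psi$ near $x$ with $\psi_x(x)=\psi(x)$.

**Lemma 4.2.** *Let $L$ be large and let $(x,y,\chi)$ be a contact triple for (4.3). Put $p=d\chi(y)$ and $B=\operatorname{Hess}_y\chi$. Suppose $\psi$ has a lower support at $x$ with $|J^2_x\psi_x|\le1/\delta$. Then $|p|=a/d$, and there is $J\in F_x$ such that*
$$J+sJ^2_x\psi_x=\big(U(x)+s\psi(x),\ p,\ A_1\big),$$
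*where, for all $\xi,\eta$,*
$$A_1(\xi)-B(\eta)\le\mu Z_{2\alpha}(\xi-\eta)+Ca\big(|\xi|^2+|\eta|^2\big).\tag{4.5}$$
*Here $v$ is the unit tangent of the geodesic from $y$ to $x$, and $C$ depends only on the metric near $\overline\Omega$.*

**Proof.** Replacing $\psi$ by $\psi_x$ increases $\Phi$ near $(x,y)$ and does not change its value there. So (4.1) persists, and we may assume that $\psi=\psi_x$.

On $X\times X$, the function $\frac12d^2$ has differential $d\,\langle v,\xi-\eta\rangle$ and hessian
$$|\xi-\eta|^2+O(d^2)\big(|\xi|^2+|\eta|^2\big).$$
This follows from the second variation formula. Indeed, on the geodesic parametrized by $[0,1]$, the Jacobi field with end values $\eta,\xi$ differs from their affine interpolation by $O(d^2)(|\xi|+|\eta|)$ in $C^1$.

Write $\Phi=L\exp\alpha(\log d-\Lambda\psi)$ and $\omega=\langle v,\xi-\eta\rangle/d-\Lambda\,d\psi(\xi)$. Then $d\Phi=a\omega$, and
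$$\operatorname{Hess}\Phi(\xi,\eta)=\mu Z_0(\xi-\eta)-s\operatorname{Hess}\psi(\xi)+a\alpha\,\omega^2+O(a)\big(|\xi|^2+|\eta|^2\big).$$
By (4.2), $a\alpha\omega^2\le2\alpha\mu\langle v,\xi-\eta\rangle^2+2a|\xi|^2$. Hence
$$\operatorname{Hess}\Phi(\xi,\eta)+s\operatorname{Hess}\psi(\xi)\le\mu Z_{2\alpha}(\xi-\eta)+Ca\big(|\xi|^2+|\eta|^2\big).\tag{4.6}$$

By (4.1), $\chi+\Phi(x,\cdot)$ has a local minimum at $y$. Thus $p=(a/d)v$, and the form
$$Q(\xi,\eta)=B(\eta)+\operatorname{Hess}\Phi(\xi,\eta)+a|\eta|^2$$
is positive definite in $\eta$ when $\xi=0$. So $A(\xi)=\min_\eta Q(\xi,\eta)$ is a quadratic form, and the minimum is attained at $\eta=T\xi$ for a linear map $T$.

Put $Y(\exp_x\xi)=\exp_y(T\xi)$. The function
$$x'\mapsto\chi(Y(x'))+\Phi(x',Y(x'))+\epsilon$$
touches $U$ from above at $x$. Its differential there is $p-s\,d\psi$, and its hessian is at most $A$. By (P), $J=(U(x),\,p-s\,d\psi,\,A)\in F_x$. Finally, $A(\xi)\le Q(\xi,\eta)$ and (4.6) give (4.5) for $A_1=A+s\operatorname{Hess}\psi$. ∎

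## 5. Approximators Modulo Rank One

In [HL₁, §9] the role of $\psi$ is to make $u+s\psi$ strictly subharmonic. We allow a correction of rank one, which may depend on the jet of $u$.

**Definition 5.1.** Let $K\subset\overline\Omega$ be compact. A function $\psi\in C(\overline\Omega)$ is an **approximator modulo rank one** for $F$ on $K$ if there is $\delta\in(0,1]$ such that the following holds at each $x\in K\cap\Omega$.

1. The function $\psi$ has a lower support $\psi_x$ with $|J^2_x\psi_x|\le1/\delta$.
2. For every $J=(r,p,A)\in F_x$ with $|A|\ge1/\delta$, and every $s\in(0,\delta]$, there is a covector $e$ with $|e|\le1/\delta$ and
$$J+sJ^2_x\psi_x+e\otimes e\ \in\ F_x^{\,\delta(s+|e|^2)} .\tag{5.1}$$

If $F$ is not spectral, we require $e=0$.

**THEOREM 5.2.** *If $F$ has an approximator modulo rank one on each compact subset of $\Omega$, then $U$ is continuous. If it has one on $\overline\Omega$ and $\varphi$ is Hölder, then $U$ is Hölder.*

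**Proof.** Work in setting (I) or (II), with $\psi$ and $\delta$ given by Definition 5.1 on the corresponding set $K$. The constants $C,C_1,C_2$ below depend only on $F$, $\Omega$ and the metric. We choose the parameters in this order:

- $\theta=\delta/(36\sqrt n)$;
- $\Lambda\ge1$ with $\delta\Lambda/2\ge C_2+2\sqrt n\,C_1/\theta$;
- $\alpha\le\theta/4$ satisfying (4.2);
- $L$ large.

By Lemma 4.1 and (4.4), it suffices to show that $J_y^2\chi\in F_y$ for each contact triple $(x,y,\chi)$.

Take $J$, $p$, $A_1$, $B$ from Lemma 4.2. By (4.5) with $(\xi,\eta)=(v,0)$, we have $A_1(v)\le-\frac34\mu+Ca$. By (4.4), the hessian part of $J$ therefore has norm at least $1/\delta$ when $L$ is large. So (5.1) applies. With $r'=U(x)+s\psi(x)$, it gives
$$J'=(r',\,p,\,A_1+e\otimes e)\in F_x^{\,\delta(s+|e|^2)} .$$

*Moving to $y$.* Apply the map $\Psi$ of Lemma 2.2. For small $d$ it shrinks distances by a factor of at most $2$, so $\Psi(J')\in F_y^{\,\delta(s+|e|^2)/2}$. Put $A_2=kA_1k^t$ and $e'=ke$, so that $|e'|^2\le2|e|^2$. The jet $\Psi(J')$ differs from $(r',p,A_2+e'\otimes e')$ by at most $C(d+d|p|)\le C_2a$. Hence
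$$(r',\,p,\,A_2+e'\otimes e')\in F_y^{\,c},\qquad c=\tfrac\delta2\big(s+|e|^2\big)-C_2a .\tag{5.2}$$

*Comparing $A_2$ with $B$.* We have $A_2(\xi)=A_1(k^t\xi)$. Write $k^t\xi-\eta=\zeta+\zeta'$, where $\zeta=\xi-\eta$ and $|\zeta'|\le Cd|\xi|$. Since $Z_{2\alpha}$ has operator norm at most $1$ and $\alpha\le\theta/4$,
$$Z_{2\alpha}(\zeta+\zeta')\le Z_{2\alpha}(\zeta)+\tfrac\theta4|\zeta|^2+\tfrac5\theta|\zeta'|^2\le\big(1+\tfrac\theta4\big)Z_\theta(\zeta)+\tfrac5\theta|\zeta'|^2 .$$
Recall that $\mu d^2=a$. It follows from (4.5) that, with $b=C_1a/\theta$, the pair $(A_2-bI,\ B+bI)$ satisfies (3.1) with $(1+\theta/4)\mu$ in place of $\mu$.

For large $L$ we have $|e'|^2\le2/\delta^2\le\mu/16$. Proposition 3.2 then gives
$$\lambda_j(A_2+e'\otimes e'-\tau I)\le\lambda_j(B)\quad\text{for all }j,\qquad\tau=2b+18\theta|e|^2 .\tag{5.3}$$

*Conclusion.* Our choices of $\theta$ and $\Lambda$ give $\sqrt n\,\tau\le c$. By (5.2),
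$$(r',\,p,\,A_2+e'\otimes e'-\tau I)\in F_y .$$
By (5.3), $B$ dominates an orthogonal conjugate of $A_2+e'\otimes e'-\tau I$. If $F$ is spectral, (P) gives $(r',p,B)\in F_y$. If $e=0$, then $A_2-\tau I\le B$ by Lemma 3.1(a), and (P) gives the same conclusion without spectrality.

Finally, $s|\psi(x)|\le\Phi(x,y)$ by (4.2). Hence $\chi(y)\le U(x)-\Phi(x,y)\le r'$, and (N) gives $J_y^2\chi\in F_y$. ∎

For a monotonicity cone $M$, define the open set
$$M^\sharp=\{J:\ J+e\otimes e\in\operatorname{Int}M\ \text{ for some }e\}.$$

**Lemma 5.3.** *Suppose that at each point of $K\cap\Omega$, the function $\psi\in C(\overline\Omega)$ has a lower support whose jet lies in a fixed compact set $\mathcal J$. Assume either that $\mathcal J\subset\operatorname{Int}M$, or that $F$ is spectral and $\mathcal J\subset M^\sharp$. Then $\psi$ is an approximator modulo rank one on $K$ for both $F$ and $\widetilde F$.*

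**Proof.** By compactness there are $c,R>0$ with the following property. For each $J_1\in\mathcal J$ there is $e_1$, with $|e_1|\le R$, such that $M$ contains the fibre ball of radius $c$ about $J_1+e_1\otimes e_1$. In the first case we take $e_1=0$.

Put $e=\sqrt s\,e_1$. Since $M$ is a cone and $F+M\subset F$, we have $J+sJ_1+e\otimes e\in F^{cs}$ for every $J\in F$ in the same fibre. As $s+|e|^2\le(1+R^2)s$, Definition 5.1 holds for small $\delta$. The same argument applies to $\widetilde F$. ∎

## 6. The Dirichlet Problem – Main Results

**Proof of Theorem 6.1.** Apply Lemma 5.3 with $K=\overline\Omega$ and $\mathcal J=\{J^2_x\psi:x\in\overline\Omega\}$. Theorem 5.2, for $F$ and for $\widetilde F$, gives the largest and smallest solutions and their Hölder continuity. In case (a) they coincide by the comparison theorem of Harvey and Lawson [HL₁, Theorems 9.7 and 10.1]. ∎

We turn to uniqueness in case (b).

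**Lemma 6.2.** *Let $(F_t,\Omega)$, $t\in T\subset\mathbf R$, be admissible pairs for which all Perron functions of $F_t$ and $\widetilde F_t$ are continuous. Suppose that whenever $t'<t$ there is $c>0$ with $F_t\subset F_{t'}^{\,c}$. Then, for all $t\in T$ outside a countable set, every $\varphi\in C(\partial\Omega)$ has exactly one solution.*

**Proof.** Fix $\varphi$, and let $V_t\le U_t$ be the smallest and largest solutions. For $t'<t$, weak comparison gives $U_t\le V_{t'}$. So the open intervals $\big(\int_\Omega V_t,\int_\Omega U_t\big)$ are pairwise disjoint, and only countably many are non-empty. For all other $t$, continuity gives $U_t=V_t$.

Discard the exceptional values of $t$ for each $\varphi$ in a countable dense subset of $C(\partial\Omega)$. By (N), both $U_t$ and $V_t$ are $1$-Lipschitz functions of $\varphi$ in the supremum norm. Hence, for the remaining $t$, they agree for every $\varphi$. ∎

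**THEOREM 6.3.** *In case (b) of Theorem 6.1, suppose $F$ is pure second-order. Let $T$ be the set of $t$ for which $F+tI$ satisfies (iii). For all but countably many $t\in T$, the Dirichlet problem for $F+tI$ is uniquely solvable for all continuous boundary data.*

**Proof.** Translation by $tI$ preserves (i), spectrality, monotonicity cones and asymptotic interiors [HL₁, Example 18.3]. So Theorem 6.1 applies to $F_t=F+tI$ for each $t\in T$. By (P), $F_t\subset F_{t'}^{\,t-t'}$ for $t'<t$, and Lemma 6.2 applies. ∎

The functions in (iii) need not be smooth. To use them as approximators we need the following analogue of Bungart's piecewise smooth approximation theorem [Bu]. Its proof uses the bump argument of Bedford and Taylor [BT].

**Lemma 6.4.** *Let $N$ be $P_2$ or $P_1^{\mathbf C}$, and suppose $\Omega$ carries a bounded strictly $N$-subharmonic function $\psi_0$. Let $K\subset\Omega$ be compact. Then there are $\psi\in C(\overline\Omega)$ and a compact set $\mathcal J\subset\operatorname{Int}N$ such that, at each point of $K$, $\psi$ has a lower support with jet in $\mathcal J$.*

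**Proof.** Normalize so that $-R<\psi_0<0$. Let $\mathcal G$ be the set of continuous $\psi:\overline\Omega\to[-R,0]$ that have the required property, for some $\mathcal J$, at those points of $K$ where $\psi>-R$. This set is closed under finite maxima. It contains every continuous function into $[-R,0]$ that equals $-R$ on $K$. So $V=\sup\mathcal G$ is lower semicontinuous and vanishes off $K$.

We claim that $-V$ is $\widetilde N$-subharmonic on $\Omega$. If not, some $C^2$ function $\chi$ touches $V$ from below at a point $x_0$, with $J^2_{x_0}\chi\in\operatorname{Int}N$. We may assume that $\chi<V$ nearby, except at $x_0$. If $V(x_0)=0$, then $\chi$ has a local maximum at $x_0$. This is impossible, since $\operatorname{Int}N$ contains no jet with $A\le0$.

Hence there are a small closed ball $D$ about $x_0$ and $\sigma>0$ such that $J^2\chi\in\operatorname{Int}N$ and $\chi+\sigma<0$ on $D$, while $\chi+\sigma<V$ on $\partial D$. By compactness, some $\psi\in\mathcal G$ exceeds $\chi+\sigma$ on $\partial D$. Replacing $\psi$ by $\max\{\psi,\chi+\sigma\}$ on $D$ gives a member of $\mathcal G$ that exceeds $V$ at $x_0$. This contradiction proves the claim.

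Weak comparison on a compact neighborhood of $K$ in $\Omega$ gives $V\ge\psi_0>-R$ on $K$. By compactness, a single $\psi\in\mathcal G$ exceeds $-R$ on all of $K$. ∎

**THEOREM 6.5.** *Let $(F,\Omega)$ be admissible, with $F$ spectral and pure second-order. If $\Omega$ carries a bounded strictly $P_2$-subharmonic function, then existence holds.*

**Proof.** The cone $M=P_1$ is a monotonicity cone for $F$, and $M^\sharp=\{\lambda_2>0\}=\operatorname{Int}P_2$. Apply Lemma 6.4, Lemma 5.3 and Theorem 5.2. ∎

## 7. Universal Subequations

**Proof of Theorem 7.1.** For $n\ge4$ see Example A.1. Let $n\le3$, and let $\mathbf F\subset{\rm Sym}^2(\mathbf R^n)$ be the model of $F$. By (iii) it is non-empty and proper. So there is a number $c_0$ such that $cI\in\mathbf F$ exactly when $c\ge c_0$.

Suppose first that $n=3$ and that, for all $\tau,T>0$,
$${\rm diag}(-T,\,c_0+5\tau,\,c_0+5\tau)\in\mathbf F\quad\text{and}\quad{\rm diag}(c_0-5\tau,\,c_0-5\tau,\,T)\notin\mathbf F .\tag{7.1}$$
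By (P), $\{\lambda_2>c_0\}\subset\mathbf F\subset\{\lambda_2\ge c_0\}$. Thus $\mathbf F=\{\lambda_2\ge c_0\}$ and $\widetilde{\mathbf F}=\{\lambda_2\ge-c_0\}$. One of these is contained in $P_2$. So (iii) supplies a bounded strictly $P_2$-subharmonic function, and Theorem 6.5 applies.

Otherwise fix $\tau,T>0$ for which (7.1) fails. If $n\le2$, take $\tau=T=1$. Use setting (I) with $\psi=0$ and $\Lambda=\delta=1$. Choose $\alpha\le\frac1{32}$ satisfying (4.2) and $C\alpha\operatorname{osc}U\le\tau/2$, with $C$ as in (4.5).

At a contact triple, Lemma 4.2 gives $A\in\mathbf F$ such that
$$A'=A-\tfrac\tau2I,\qquad B'=B+\tfrac\tau2I$$
satisfy (3.1) with $\theta=\frac1{16}$. For large $L$ we have $\mu\ge\max\{16\tau,2T\}$. By Lemma 4.1 it suffices to show that $B\in\mathbf F$.

Suppose $B\notin\mathbf F$. Then $\lambda_j(A)>\lambda_j(B)$ for some $j$, that is, $\lambda_j(A')>\lambda_j(B')-\tau$. Lemma 3.1(b) forces $n=3$ and $j=2$. Put $c=\lambda_2(B')$. Lemmas 3.1(a) and 3.3 give
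$$\lambda_1(A)\le-T,\qquad\lambda_3(A)\le c+2\tau,\qquad\lambda_1(B)\ge c-3\tau,\qquad\lambda_3(B)\ge T .$$
Since $A\in\mathbf F$, we have $c+2\tau\ge c_0$. Since $B\notin\mathbf F$, we have $c-3\tau<c_0$. Therefore $\lambda_3(A)\le c_0+5\tau$ and $\lambda_1(B)\ge c_0-5\tau$. By (P) and invariance, both parts of (7.1) hold. This contradicts the choice of $\tau$ and $T$. ∎

**Proof of Theorem 7.2.** The real case $n=1$ is covered by Theorem 7.1. If $n\ge2$ and $k\in\{1,2,n-1,n\}$, then one of $P_k$ and $\widetilde P_k=P_{n-k+1}$ is contained in $P_2$. So (iii) and Theorem 6.5 give existence.

In the complex case with $k\in\{1,n\}$, condition (iii) supplies a bounded strictly $P^{\mathbf C}_1$-subharmonic function, and $P_1^{\mathbf C}$ is a monotonicity cone. Lemmas 6.4 and 5.3, with $e=0$, and Theorem 5.2 give existence.

All other values of $k$ are treated in Examples A.1 and A.2. ∎

**Proof of Theorem 7.3.** We show that $\psi=0$ is an approximator modulo rank one on $\overline\Omega$. Let $A\in F_t$. Let $\lambda$ be an eigenvalue of $A$ of least absolute value, with unit eigenvector $e$. Put $m=\max\{|\lambda|-1,0\}$ and $\tau=1/(6n)$.

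Passing from $A$ to $A+e\otimes e-\tau I$ raises $\lambda$ by $1-\tau$ and lowers the other eigenvalues by $\tau$. So the change in $\operatorname{tr}\arctan$ is at least
$$\frac{1-\tau}{1+(m+2)^2}-\frac{(n-1)\tau}{1+m^2}\ \ge\ \frac1{1+m^2}\Big(\frac{1-\tau}6-(n-1)\tau\Big)\ \ge\ 0 .$$
Thus $A+e\otimes e\in F_t^{\,\tau}$, and (5.1) holds with $\delta=\tau/2$.

Since $\widetilde F_t=F_{-t}$, Theorem 5.2 applies to both $F_t$ and its dual. The function $\operatorname{tr}\arctan$ is Lipschitz, so Lemma 6.2 gives the assertion about uniqueness. ∎

For small $|t|$ condition (iii) is automatic: use a small multiple of a smooth function $h$ with $\Delta h=1$ on $\overline\Omega$. In particular, the equation of phase zero is solvable for all continuous data on every compact connected riemannian manifold with non-empty strictly convex boundary.

Existence without a global hypothesis also holds in two further situations.

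**THEOREM 7.4.** *Let $(F,\Omega)$ be admissible, where $F$ is a riemannian ${\rm O}_n$-subequation. Existence holds in each of the following cases.*

*(a) The model $\mathbf F\subset{\rm Sym}^2(\mathbf R^n)$ is a pure second-order cone whose boundary is $C^1$ away from $0$.*

*(b) The sectional curvature is non-negative near $\overline\Omega$.*

**Proof.** (a) We again take $\psi=0$. Let $\tau=1/(3\sqrt n)$, and let $A\in\mathbf F$ have large norm. If $A\in\mathbf F^\tau$, take $e=0$.

Otherwise $A$ is within $\tau$ of a point $A_0\in\partial\mathbf F$. The inner unit normal $\nu$ at $A_0$ is non-negative by (P). So some unit vector $e$ has $\langle\nu,e\otimes e\rangle\ge1/\sqrt n=3\tau$. By homogeneity and uniform continuity of the normal on the unit sphere, if $|A_0|$ is large then $\mathbf F$ contains every $A_0+E$ with $|E|\le2$ and $\langle\nu,E\rangle\ge\tau$. Hence $A+e\otimes e\in\mathbf F^\tau$, and Theorem 5.2 applies.

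(b) Use Lemma 4.1 in setting (I), with $\Phi=Ld$ and $L$ large. At a contact triple put $Y(\exp_x\xi)=\exp_y\xi$. By the variation formulas, used as in [AFS], the function $x'\mapsto d(x',Y(x'))$ has zero differential and non-positive hessian at $x$. So (4.1) gives a function touching $U$ from above at $x$, with differential $d\chi(y)$ and hessian at most $\operatorname{Hess}_y\chi$. Since $F$ is invariant under parallel transport, (P) and (N) give $J^2_y\chi\in F_y$. ∎

## Appendix A. Counterexamples

The non-existence proofs use only the definition of a solution $u$. A smooth function with jet in $\operatorname{Int}F$ cannot touch $u$ from below, and one with jet outside $F$ cannot touch $u$ from above.

**Example A.1. (Rank two is not enough).** Let $n\ge4$ and $2\le k\le n-2$. Set
$$F=P_k\quad\text{if }k\ge3,\qquad\qquad F=P_2\cup\{\lambda_3\ge41\}\quad\text{if }k=2 .$$
Let $X=T^2\times\mathbf R\times\mathbf R^{n-k-1}\times\mathbf R^{k-2}$, with coordinates $(t,w',w'')$ on the last three factors, and write $w=(w',w'')$. Choose a smooth function $h$ with $h=0$ on $[0,\frac12]$ and $h'>0$ on $(\frac12,\infty)$. Give $X$ the metric
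$$\exp(2f)\,g_{T^2}+dt^2+|dw|^2,\qquad f=\tfrac12t^2+h(|w'|)+h(|w''|),$$
where $g_{T^2}$ is flat. A function $b(t,w)$ has riemannian hessian
$$\operatorname{Hess}b=\langle Df,Db\rangle I_2\oplus D^2b .\tag{A.1}$$

Let $\rho=t^2+|w|^2-1$ and $\Omega=\{\rho<0\}$. Then $\operatorname{Hess}\rho\ge0$, and $n-2$ of its eigenvalues equal $2$. The other two are positive on $\partial\Omega$. So $\partial\Omega$ is strictly convex, which gives (ii). The function $21\rho$ is strictly $F$-subharmonic, and $\operatorname{Hess}(-\sigma\rho)\notin F$ for all $\sigma>0$. This gives (iii), so $(F,\Omega)$ is admissible. Moreover, at each point $\operatorname{Hess}\rho$ becomes positive definite after adding a form of rank two.

*The boundary function $\varphi=t+2|w'|^2-2|w''|^2$ has no solution.*

Suppose $u$ is a solution. Since $|\varphi|\le3$, comparison with $3-\sigma\rho$ gives $u\le3$. If $k\ge3$, comparison with $-3+\sigma\rho$ gives $u\ge-3$.

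On $\Omega\cap\{t>0,\ |w''|<\frac12\}$ consider, for $\sigma>0$,
$$b_-=1+|w'|^2-20|w''|^2+\sigma\log t .$$
By (A.1), its hessian is positive on the $n-k+1$ dimensions tangent to $T^2\times\mathbf R^{n-k-1}$. So its jets lie in $\operatorname{Int}F$. We check the three parts of the boundary of this region.

- On $\partial\Omega$ we have $t\ge t^2=1-|w|^2$, so $\varphi\ge1+|w'|^2-3|w''|^2\ge b_-$.
- Where $|w''|=\frac12$, which occurs only if $k\ge3$, we have $b_-\le-3\le u$.
- As $t\to0$, $b_-\to-\infty$.

Hence $u\ge b_-$. Letting $\sigma\to0$ gives $u\ge1$ on $\{t>0,\ w=0\}$.

On $\Omega\cap\{t<0,\ |w'|<\frac12\}$ consider
$$b_+=-1+20|w'|^2-|w''|^2-\sigma\log|t| .$$
Its hessian is negative on the $k$ dimensions tangent to $T^2\times\mathbf R^{k-2}$. If $k=2$, the $w'$ directions also give $\lambda_3\le40$. So its jets lie outside $F$. On $\partial\Omega$ we have $\varphi\le-1+3|w'|^2-|w''|^2\le b_+$. Where $|w'|=\frac12$ we have $b_+\ge3\ge u$, and $b_+\to+\infty$ as $t\to0$. Hence $u\le b_+$, and $u\le-1$ on $\{t<0,\ w=0\}$. This contradicts the continuity of $u$. ∎

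The proof is unchanged if $f$ is multiplied by a small positive constant. So the metric can be taken arbitrarily $C^\infty$-close to a flat one on $\overline\Omega$, in contrast with Theorem 7.4(b).

For $n=3$, with no $w$ variables, the same two barriers show that $P_2$ has no solution with data $t$ on the strictly convex domain $T^2\times(-1,1)$. Thus (iii) cannot be omitted from Theorems 7.1 and 7.2.

**Example A.2. (The complex branches).** Let $2\le k\le n-1$. Let $E$ be the total space of $\mathcal O(-1)\oplus\mathcal O(-1)\to\mathbf P^1$. Write $z=(z_1,z_2)$ for the fibre variable, with its standard norm. Put $X=E\times\mathbf C^{n-k-1}\times\mathbf C^{k-2}$, with coordinates $w=(w',w'')$ on the last two factors. Give $X$ any Kähler metric, so that the complex hessian is the Levi form.

The function $\rho=|z|^2+|w|^2-1$ is strictly plurisubharmonic on each fibre of $X\to\mathbf P^1$. So its Levi form has at least $n-1$ positive eigenvalues. It follows that $(P_k^{\mathbf C},\Omega)$ is admissible for $\Omega=\{\rho<0\}$. It also follows that at each point $J^2\rho+e\otimes e\in\operatorname{Int}P_1^{\mathbf C}$ for some $e$. Thus every hypothesis of Theorem 6.1(b) holds except spectrality.

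*The boundary function $\varphi=|z_1|^2-|z_2|^2+2|w'|^2-2|w''|^2$ has no solution.*

On $\{z\ne0\}$ put
$$H=\frac{|z_1|^2-|z_2|^2}{|z|^2},\qquad q=\log|z|^2+|z|^2-1 .$$
The function $H$ is constant on each complex surface $S=\{[z_1:z_2]=\text{const}\}\subset E$. On $S$ the function $\ell=\log|z|^2$ has $i\partial\bar\partial\ell=\omega$, the pull-back of the Fubini–Study form of the base. Hence, on $S$,
$$i\partial\bar\partial q=(1+|z|^2)\,\omega+|z|^2\,i\partial\ell\wedge\bar\partial\ell>0 .$$
For $\sigma>0$ define
$$b_-=H+|w'|^2-3|w''|^2+\sigma q,\qquad b_+=H+3|w'|^2-|w''|^2-\sigma q .$$
The Levi form of $b_-$ is positive along $S\times\mathbf C^{n-k-1}$, so its $k$th eigenvalue is positive. The Levi form of $b_+$ is negative along $S\times\mathbf C^{k-2}$, so its $k$th eigenvalue is negative.

On $\partial\Omega$ we have $q\le0$ and $\big|H|z|^2-H\big|\le|w|^2$, so $b_-\le\varphi\le b_+$ there. Also $b_\pm\to\pm\infty$ as $z\to0$. Therefore any solution satisfies $b_-\le u\le b_+$. Letting $\sigma\to0$ gives $u=H$ on $\{w=0,\ z\ne0\}$. But $H$ has no continuous extension to $z=0$. ∎

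**Example A.3. (Exceptional translates occur).** On the flat solid torus $\Omega=S^1\times\{x^2+y^2<1\}$, take $F=P_2=\widetilde F$. The defining function $\rho=x^2+y^2-1$ has hessian eigenvalues $0,2,2$. So the pair is admissible, and Theorem 6.1(b) applies with $\psi=\rho$ and $M=P_1$.

For $|c|\le1$ the function $x^2-y^2+c\rho$ has hessian eigenvalues $2c-2\le0\le2c+2$. These functions are all $F$-harmonic, and they have the same boundary values. Thus the exceptional set in Theorem 6.3 can be non-empty.
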